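# What the Louvain algorithm finds in the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the standard Louvain algorithm, with singleton start and Newman–Girvan modularity, on the stochastic block model with $k$ equal blocks and average degree $n^\alpha$. Its behaviour changes at $\alpha=1/2$. Below this point it misclassifies a constant fraction of the vertices, unless its first level runs for polynomially many sweeps. Above it, the algorithm finishes in two sweeps and outputs unions of blocks. It then recovers the planted partition exactly if $k=2$ or if the ratio $p/q$ of edge probabilities is large. If $p/q<3$, it outputs exactly two communities, whatever $k$ is.

## 1. Results

**The model.** Fix $k\ge2$ and $a>b>0$, normalised so that $a+(k-1)b=k$. The vertices form blocks $P_1,\dots,P_k$ of size $n/k$. Edges appear independently, with probability $p=a\rho$ inside blocks and $q=b\rho$ between them. We assume $d:=\rho n=n^{\alpha+o(1)}$ with $0<\alpha<1$.

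**The algorithm** [1]. Every vertex starts in its own community. A *sweep* visits all vertices in a fresh uniformly random order. The visited vertex $v$ chooses, among its own community and those of its neighbours, one maximising the *gain*
$$e(v,C)-\frac{d_v\operatorname{vol}(C\setminus v)}{2|E|}.$$
Here $e(v,C)$ counts the neighbours of $v$ in $C$, and $\operatorname{vol}$ is the sum of degrees. The vertex stays if its own community is a maximiser. Other ties are broken by a priority order, either fixed or redrawn at random before each visit.

A *level* ends after a sweep with no move. The communities are then contracted to single vertices, and the procedure repeats until nothing changes. Communities of the first level are therefore never split.

We write whp for "with probability tending to 1".

**Theorem 1.** *Let $\alpha<1/2$. There is $c>0$ such that whp the following holds. There are $cn$ disjoint pairs, each consisting of vertices from different blocks, which are communities after each of the first $n^c$ sweeps of the first level. Hence, if that level ends or is stopped within $n^c$ sweeps, the output misclassifies at least $cn$ vertices.*

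**Theorem 2.** *Let $\alpha>1/2$. Whp the partition after two sweeps is the final output, it has at least two parts, and every part is a union of blocks. Moreover, whp:*

1. *If $k=2$, the output is the planted partition.*
2. *If $p/q<3$, the output has exactly two parts.*
3. *If $p/q\ge K_k$, a constant depending only on $k$, the output is the planted partition.*

Spectral methods recover the planted partition exactly throughout this range [2], so these failures are specific to Louvain.

### Previous work

Bickel and Chen [3] showed that the modularity maximiser is close to the planted partition.

The best algorithmic guarantees concern modified algorithms. Cohen-Addad, Kosowski, Mallmann-Trenn and Saulpic [4] treat $k=2$, start from a random bisection, and keep the parts balanced by swaps. Their condition $(p-q)/\sqrt p\ge n^{-1/6+\epsilon}$ allows $p/q\to1$, and for fixed $p/q$ it means $\alpha>2/3$. A parallel variant with a balanced start handles general $k$ [5].

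For the standard algorithm, it was noted in November 2026 that no recovery condition had been proved [6]. Its limits on sparse graphs have been studied by methods of statistical physics [7]. For the related label propagation process, consensus on $G(n,p)$ is known for $\alpha>5/8$ [8].

Bhamidi et al. [9] proved an overlap gap property for modularity when $k\ge3$, caused by "decoy" partitions that merge two blocks. This shows that traps exist, but not whether Louvain enters them. By Theorem 2, for $k=3$ and $\alpha>1/2$, Louvain outputs a decoy whp when $p/q<3$ and avoids all decoys when $p/q$ is large.

### Scope

Theorem 1 covers the common rule of ending a level when a sweep improves modularity by less than a fixed tolerance, since that rule allows only boundedly many sweeps. With zero tolerance, I do not prove that the first level ends within $n^c$ sweeps. For $k\ge3$ and $3\le p/q<K_k$, I do not determine the number of output parts. All results are asymptotic.

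### The mechanism

Louvain first forms pairs, and a typical pair has about $d^2/n$ common neighbours. For $d\ll\sqrt n$ the pairs rarely grow, and pairs that straddle two blocks freeze. For $d\gg\sqrt n$, a community of size $s$ grows at rate of order $s^2$. Communities then explode one at a time, and each captures a set of whole blocks, chosen by a nonlinear urn.

The proofs draw on switchings [10], edge counting from bootstrap percolation [11], and the exponential embedding of urns [12]. Escape from unstable states is in the spirit of [13], but is proved here directly, by comparing two independent continuations of the algorithm.

## 2. Preliminaries

The letter $c$ denotes a small positive constant that may change between occurrences. We ignore rounding. Put
$$\ell=\log n,\qquad N=1/\rho,\qquad N_1=N\ell^2,\qquad \beta=a-b.$$
Let $[v]$ be the block of $v$ and $\mathcal N(v)$ its neighbourhood. Let $B_{ii}=a$ and $B_{ij}=b$ for $i\ne j$. For $z\in\mathbb R^k$ with coordinate sum $s$, put
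$$y_i=z_i-s/k,\qquad \mu_i(z)=bs+\beta z_i=s+\beta y_i .$$
For a vertex set $X$, $\mu_i(X)$ refers to its vector of block counts.

The first two facts below hold whp.

**(G1)** Every $v$ has $B_{[v]j}d/k+O(\sqrt{d\ell})$ neighbours in $P_j$.

This is Chernoff's bound. The subtracted term in the gain, the *penalty*, is therefore $\rho|C\setminus v|(1+O(\sqrt{\ell/d}))$. Among sets of size $n^{o(1)}$, larger sets have larger volume.

**(G2)** For every $X$ with $|X|\ge N_1$, all but $2N_1$ vertices $v$ satisfy $|e(v,X)-\rho\mu_{[v]}(X)|\le \ell^{-1/4}\rho|X|$.

Indeed, a given set of $N_1$ vertices all deviate in one direction with probability at most $\exp(-c\ell^{3/2}|X|)$. There are at most $n^{2|X|}$ choices of the two sets.

**(G3)** A given degree takes any given value with probability $O(d^{-1/2})$. The number of vertices of a block with degree in a given interval has variance $O(n)$.

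For the variance, conditioning on the pair $uv$ shows that the indicators for $u$ and $v$ have covariance $O(\rho/d)$.

**Lemma 3.** *Suppose that before each visit at most $h$ vertices are marked, depending on the graph, the past and the current priorities. The expected number of visits to marked vertices in a sweep is at most $h(1+\ell)$.*

*Proof.* With $r$ vertices left, the probability is at most $h/r$. ∎

We use two standard tools.

- **Finner's inequality** [14]. If events $E_j$ are determined by independent variables, each used by at most two events, then $\Pr(\bigcap E_j)\le\prod\Pr(E_j)^{1/2}$.
- **Time change** [15]. Finitely many counting processes with intensities and no common jumps can be represented as independent unit Poisson processes evaluated at their integrated intensities.

Once a condition is shown to hold throughout whp, we stop the process at its first violation and use the condition freely. A vertex is *untouched* if it has neither been visited nor been joined. Each visit touches at most two new vertices.

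## 3. Proof of Theorem 1

Let $\kappa=\min(\alpha,1-2\alpha)$. Run $R=n^c$ sweeps, with $c$ sufficiently small. Write $f\lesssim g$ for $f\le R^{O(1)}n^{o(1)}g$. By Lemma 3, marking $h$ vertices at a time gives $\lesssim h$ marked visits whp.

Call a vertex *low* if its degree is at most $\theta=d-3\sqrt d$. The following facts hold whp.

**(S1)** Fix $\eta>0$ with $(2-\eta)(1-\alpha)>1$. Every set of bounded size $s$ spans at most $(2-\eta)s$ edges. This is a first moment bound.

**(S2)** Every $X$ with $|X|\le N$ has at least $(1-o(1))\frac nk\sum_i(1-e^{-\rho\mu_i(X)})\ge cd|X|$ neighbours. This follows from Chernoff's bound and a union bound.

**(S3)** For all $u,w$, possibly equal, $\lesssim dn^{-\kappa}$ vertices of $\mathcal N(u)\setminus w$ have a neighbour in $\mathcal N(w)\setminus u$. Indeed, once these sets are exposed, Chernoff's bound gives $O(d^2\rho+\ell)$ edges between them.

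**(S4)** Between $cn$ and $n/100$ vertices are low. There are $\delta,c_0>0$ such that, for every $X$ of size $\delta N$, at least $c_0n$ low vertices $v$ have exactly one neighbour in $X$, and that neighbour lies outside $P_{[v]}$.

To prove (S4), use (G3) and the central limit theorem. They give the first assertion, and show that each block has $cn$ vertices of degree at most $\theta-1$. Exposing $G-x$ before the edges at $x$ shows that every $x$ has $cd$ low neighbours in other blocks. Thus at least $c\delta n$ of the $(\delta+o(1))n$ edges from $X$ lead to a low vertex in a different block. By (S2), only $O(\delta^2n)$ of the edges from $X$ lead to vertices with several neighbours in $X$. Now take $\delta$ small.

Stop the process if a community reaches size $L$, a constant chosen in Step 2. Until then all penalties are $o(1)$. So a visited vertex first maximises $e(v,C)$, and then minimises $\operatorname{vol}(C\setminus v)$.

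Call a move of $v$ from $C$ to $D$ *thin* if $e(v,D)=1$. The move changes
$$\Psi=\sum_{C\ne\emptyset}\bigl(e(C)-|C|+1\bigr)$$
by $e(v,D)-e(v,C)-\mathbf 1_{C=\{v\}}\ge0$. Call it *strong* if $\Psi$ increases. A move that is not strong is either a thin move of a singleton, or satisfies $e(v,D)=e(v,C)$ and $|D|\le|C|-1$.

Order the communities by volume and then by priority. The first $N_1$ form the *short list*. By (G2), for all but $O(N_1)$ vertices, a thin move can only go to the short list.

### Step 1. Almost all moves involve only singletons and pairs

The *history* of a community is the set of vertices that have belonged to it. It has size $O(R)$, because a vertex that joins stays for the rest of that sweep. Call a community *clean* if its history induces a tree and no outside vertex has two neighbours in the history.

A clean community can become unclean only through a thin move of a new vertex $v$. Moreover, $v$ and some vertex of the history must have a common neighbour outside the history. By (S3), there are $\lesssim dn^{-\kappa}$ such $v$ for each community.

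Summing over the short list, at any time $\lesssim n^{1-\kappa}$ vertices can make such a move. By Lemma 3, $\lesssim n^{1-\kappa}$ communities ever become unclean. Clean communities contribute at most $0$ to $\Psi$, and the others at most $L^2$. Hence there are $\lesssim n^{1-\kappa}$ strong moves.

By (G2), at any time at most $2N_1$ singletons have no singleton neighbour. So there are $\lesssim N$ thin moves from singletons to non-singletons.

Only these two kinds of move increase $\sum_C(|C|-2)_+$. Thus at any time $\lesssim n^{1-\kappa}$ vertices lie in communities of size at least 3, and there are $\lesssim n^{1-\kappa}$ visits to such vertices.

Call all the visits counted so far *rare*. There are $\lesssim n^{1-\kappa}$ of them. Every other move is one of the following:

- a *pairing* of two singletons;
- a *swap*, in which $v$ leaves a pair $\{v,w\}$ for a singleton $x$ with $d_x<d_w$.

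### Step 2. No community reaches size $L$

Put $L_1=3$ and $L_{j+1}=\lceil3L_j/\eta\rceil$. Let $U_j$ be the set of vertices that ever lie in a community of size at least $L_j$. Let $W_j$ be the set of vertices that make a thin move into such a community. Step 1 gives $|U_1|\lesssim n^{1-\kappa}$.

A thin move goes to a neighbouring community of least volume. So all neighbours of $W_j$ lie in $U_j$, and (S2) gives $|W_j|=O(|U_j|/d)$.

Suppose a community reaches size $L_{j+1}$, and consider the last earlier time at which it had size $L_j$. If no later arrival was thin, then those $L_j$ vertices and the next $L_{j+1}-L_j$ distinct new ones span at least $2(L_{j+1}-L_j)$ edges. This contradicts (S1). So the community was joined by a vertex of $W_j$.

Each vertex moves at most $R$ times, and histories have size $O(R)$. Therefore
$$|U_{j+1}|=O(R^2|W_j|)\le |U_j|/\sqrt d .$$
Hence $U_j=\emptyset$ for $j=\lceil2/\alpha\rceil+2$. With $L=L_j$, whp the process is never stopped.

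### Step 3. Few swaps are short

Put $\gamma=n^{-\kappa/4}$. Call a swap *short* if $d_w-d_x\le\gamma\sqrt d$.

Choose $\lesssim1/\gamma$ intervals of length $2\gamma\sqrt d$ such that each $[d_x,d_x+\gamma\sqrt d]$ lies in one of them, denoted $I(x)$. By (G3), each interval contains the degrees of $O(\gamma n)$ vertices.

Divide the sweeps into epochs of $\gamma n$ visits. At the start of an epoch, let $Y_I$ be the set of vertices in pairs whose partner has degree in $I$. Apply (G2) to supersets of these sets. It shows that, apart from $\lesssim N/\gamma$ exceptions, every $x$ has $O(\gamma d)$ neighbours in $Y_{I(x)}$.

A vertex is joined as a singleton at most twice per sweep, once before its own visit and once after. So over all epochs, $\lesssim N/\gamma^2$ swaps go to exceptional vertices.

Any other short swap is made by one of the following:

- one of the $O(\gamma n)$ vertices whose community has changed in this epoch;
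- one of the $O(N_1)$ vertices not confined to the short list;
- a neighbour in $Y_{I(x)}$ of a non-exceptional singleton $x$ on the short list.

At any time these number $\lesssim\gamma n$. By Lemma 3, the number of short swaps is $\lesssim\gamma n+N/\gamma^2$, and hence is $o(n)$.

### Step 4. Mixed pairs form and survive

Let $\delta_1>0$ be a sufficiently small constant. During the first $\delta_1n$ visits, the first $\delta N$ singletons in our order are all low. Apply (S4) to them. At each such visit, with probability at least $c_0/2$, either the move is strong or it pairs two low vertices from different blocks. Whp at least $c_0\delta_1n/3$ such pairs form.

Within this sweep, such a pair is separated only when its other member is visited. Whp this happens at most $2\delta_1^2n$ times in the first $\delta_1n$ visits. The remaining order is uniform, so $\Omega(n)$ disjoint such pairs stay together until visit $n/10$.

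Only rare visits can increase the number of low singletons. While that number is at least $N_1$ and at most $n/10$ visits have occurred, (G2) gives $(0.8-o(1))n$ untouched vertices adjacent to a low singleton. Visiting one of them removes a low singleton, unless the move is strong. There are at most $n/100$ low vertices. So whp, at some visit between $\delta_1n$ and $n/10$, fewer than $N_1$ low singletons remain.

From that visit on, consider
$$\Phi=\sum_{x\text{ singleton}}(\theta-d_x)_+ .$$
Its initial value plus its total increase at rare visits is $\lesssim n^{1-\kappa}\sqrt d$. Pairings and swaps never increase it. A swap that breaks a pair of low vertices decreases it by at least $\gamma\sqrt d$, unless the swap is short.

So only $o(n)$ of our pairs are broken by swaps, and only $o(n)$ are affected by rare visits. The others remain communities through sweep $R$. ∎

## 4. The first sweep when $\alpha>1/2$

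Put
$$S=e^{\sqrt\ell},\qquad \varepsilon=\ell^{-0.9},\qquad T=N^2.$$
Then $S=n^{o(1)}$, $T\le n^{1-c}$ and $N\le n^{-c}d$.

### 4.1 Exposure

The algorithm uses the degrees, so we must condition on them.

**Lemma 4.** *Let $|A|\le n^{1-\Omega(1)}$. Condition on all the numbers $e(v,P_j)$, assumed to satisfy (G1), and on the status of some pairs inside $A$. Any other pair $uv$ inside $A$ is an edge with probability at most $(1+n^{-c})\rho B_{[u][v]}$. If every vertex has at most $n^{-\Omega(1)}d$ revealed edges, this probability is at least $(1-n^{-c})\rho B_{[u][v]}$.*

*Proof.* The conditional law is uniform. Write $B=B_{[u][v]}$. For $x\in P_{[u]}\setminus A$ and $y\in P_{[v]}\setminus A$, switch edges $uv,xy$ to $uy,xv$, provided the latter are absent. This preserves the conditioning.

A graph containing $uv$ admits $(1\pm n^{-c})\rho B(n/k)^2$ switches, since only $O(|A|d+d^2)$ choices are excluded. A graph without $uv$ admits at most $(1+n^{-c})(\rho Bn/k)^2$ reverse switches. This gives the upper bound.

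A choice of $y\in\mathcal N(u)$ and $x\in\mathcal N(v)$ in the correct blocks fails to give a reverse switch only if it meets $A$, or $x=y$, or $xy$ is an edge. By the hypothesis and the upper bound, the first two cases exclude $O(n^{-c}d^2)$ choices in expectation. For the third, condition also on $\mathcal N(u)$ and $\mathcal N(v)$, add these sets to $A$, and apply the upper bound. This excludes $O(\rho d^2)$ choices in expectation. ∎

Let $V_0$ be the smallest set of the form $\{v:d_v\le\theta'\}$ with at least $3T$ elements. By (G3), whp $|V_0|\le n^{1-c}$. Call vertices outside $V_0$ *regular*.

Initially reveal all the numbers $e(v,P_j)$. At visit $t\le T$, reveal the visited vertex $v_t$ and its adjacency to $V_0\cup\{v_1,\dots,v_{t-1}\}$. By Lemma 4 and Chernoff's bound, the following hold throughout whp:

- every vertex has at most $n^{-c}d$ revealed edges;
- any two vertices have at most $n^{1-c}\rho^2$ revealed common neighbours in $V_0$;
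- every $v_t$ has an untouched neighbour in $V_0$.

By the last property, the revealed information determines every move. Moreover, joining a non-singleton requires at least two edges. Except in Step 4 of Section 5, all conditional probabilities below refer to this information.

A *cluster* is a community that has received a vertex. Its original vertex, the *founder*, lies in $V_0$. The founder is its only possible unvisited member, and so the only one that can leave in this sweep.

The *composition* $z$ of a cluster counts its founder and all arrivals, by block. Its *size* is $s=\sum z_i$, and $x=z/s$. An arrival at a singleton is *thin*. Each cluster has at most two thin arrivals.

Let visits occur at the times of a Poisson process of rate $2kN^2$. We need only a time horizon $O(1/\ell)$, which contains fewer than $T$ visits whp.

By Lemma 4, non-thin arrivals at a cluster have intensity
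$$O(\min(s,N)^2),\quad\text{of which at most } n^{-c}\min(s,N)^2\text{ comes from }V_0. \tag{1}$$
For arrivals from $V_0$, use the common neighbour bound. If one of the two edges goes to an unvisited founder, that pair is unrevealed, and we use the bound on revealed edges instead.

So each cluster is dominated by a birth process $Z$ started at 3, with rates $O(s^2)$. For $3\le s\le c\ell$, reaching $2s$ within the horizon has probability at most $\Pr(\operatorname{Poi}(O(s^2/\ell))\ge s)\le e^{-s}$. Hence $\mathbb E\min(Z,S)^3=O(1)$. There are $O(N^2/\ell)$ clusters in expectation, so whp throughout
$$\sum_{C}\min(s_C,S)^3\le\varepsilon N^2. \tag{2}$$

We also use the following consequence of Poisson concentration. Whp, for all $\ell^2\le s\le N$, every cluster needs time at least $c/s$ to grow from $s$ to $2s$. It needs time $O(1/s)$ if its intensity stays at least $cs^2$.

### 4.2 Giants and stages

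For $\emptyset\ne I\subsetneq[k]$, a *giant for $I$* is a cluster of size at least $NS^{12}$ whose $x$ is within $o(1)$ of the uniform distribution on $I$. The blocks in $I$ are *captured*. Let $J$ be the set of *free* blocks, those not captured by any giant. Communities of size at most $S$ are *small*.

Put $\sigma_j=\exp(3^j\ell^{1/3})$. Stage $j$ begins with $j-1$ giants for disjoint sets, with $J\ne\emptyset$, and with all other clusters smaller than $\sigma_j$.

**Proposition 5.** *Whp, within time $O(1/\ell)$, stage $j$ produces one new giant, for some $I\subseteq J$, while all other non-giants stay below size $\sigma_j^2$. If $a<3b$ and $j\ge2$, then $I=J$. If $a\ge K_kb$, then $|I|=1$.*

We call the future giant the *nucleus*.

Apply (G2) to a giant for $I$. For all but $O(N_1)$ vertices $v$, its gain is $\rho(\beta y_{[v]}+o(s))$. This is at least $cS^{12}$ if $[v]\in I$, and negative otherwise.

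Small communities offer gain at most $S$. Again with $O(N_1)$ exceptions, a nucleus of size at most $2NS^{10}$ offers $O(S^{10})$. We will see that a larger nucleus offers negative gain to captured blocks. So all but $O(N_1)$ vertices obey the following rule.

> **Giant rule.** A vertex of a captured block goes to its giant. A vertex of a free block goes to no giant.

By Lemma 3, whp at most $N\ell^4$ visits violate the rule. Whp the blocks are asymptotically equally represented in every $N$ consecutive visits, so giants remain giants. By Lemma 4 and Chernoff's bound, a regular vertex obeys the rule with conditional probability at least $1-n^{-10}$.

### 4.3 Growth rates

Suppose all non-giants are small. Put
$$\Lambda_i(D)=\sum_{u\ne u'\in D}B_{i[u]}B_{i[u']},\qquad \chi_i=\exp\Bigl(-\frac{\rho^2}2\sum_{D\text{ small}}\Lambda_i(D)\Bigr),$$
where the first sum is over ordered pairs. By (2), $\chi_i=1-O(\varepsilon)$.

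Expose the edges of a regular vertex of a free block $i$, one cluster at a time. It has two neighbours in $D$ with conditional probability $(1\pm n^{-c})\rho^2\Lambda_i(D)/2$.

Given two neighbours in $C$, the probability of three neighbours in some small cluster is $O(\rho S)$, by (2). Apart from this event and the giant rule, the vertex joins $C$ exactly when it has two neighbours in no cluster preceding $C$ in volume and priority.

If $C$ has size $s$, the clusters that do not precede it have size at least $s-1$. By (2), they contribute $O(1/s)$ to the exponent of $\chi_i$. So regular vertices of block $i\in J$ make non-thin arrivals at $C$ with intensity
$$(1+O(1/s))\,\chi_i\,\mu_i(z)^2. \tag{3}$$
The same calculation gives intensity at least $cs^2$ whenever $C$ has at least two members. All other non-thin arrivals are called *irregular*. They have intensity at most $n^{-c}s^2$.

An arrival at $D$ changes $\chi_i$ by $O(\rho^2s_D)$, and founders leave at total rate at most $n^{-c}N^2$. By (1) and (2),
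$$\text{the expected total variation of }\chi_i\text{ over time }t\text{ is }O(t). \tag{4}$$

## 5. Proof of Proposition 5

Write $\sigma=\sigma_j$.

### Step 1. Some cluster reaches size $\sigma$

Suppose this has not yet happened. In time $1/\ell$ there are $\Omega(N^2/\ell)$ thin arrivals, and only $o(N^2/\ell)$ founders leave within the horizon. So $\Omega(N^2/\ell)$ clusters have arrival intensity at least $c$. After a further time $1/\ell$, at least $N$ clusters have two visited members.

By the time change, these $N$ clusters dominate independent birth processes with rates $cs^2$. Such a process explodes by time $t\le1$ with probability $e^{-O(1/t)}$.

To see this, take $m=K/t$ with $K$ a large constant. The holding times at sizes up to $m$ are all at most $t/(2m)$ with probability at least $\prod_{s\le m}c(s/m)^2=e^{-O(m)}$. The remaining holding times sum to at most $t/2$ with probability at least $1/2$.

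For $t=K'/\ell$ with $K'$ large, the explosion probability is at least $N^{-1/2}$. So whp some cluster reaches $\sigma$. The constant $K'$ does not depend on the horizon.

### Step 2. One cluster separates from all others

Reset the clock when size $\sigma$ is first reached. Let $t_*=O(1/\sigma)$ be the time at which size $\sigma^3$ is first reached. For a small constant $\delta$, clusters of initial size below $\delta\sigma$ stay below $\sigma$ until $t_*$. Call the other non-giants *contenders*.

Whp each contender has $O(1)$ irregular arrivals, since each of its at most $S$ arrivals is irregular with probability at most $n^{-c}$. Let $\hat z_C$ be its composition with these omitted.

Freeze $\chi$ at its initial value. By (3) and (4), whp the intensities of $\hat z_C$ are $(1+o(\eta))\chi_i\mu_i(\hat z_C)^2$ for $i\in J$, where $\eta=\sigma^{-0.8}$.

Use the Poisson processes given by the time change to build independent processes $Z_C$, with the same initial states and with rates exactly $\chi_i\mu_i(Z_C)^2$ for $i\in J$. These rates increase in every coordinate. Comparing integrated intensities gives, coordinatewise,
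$$Z_C((1-\eta)t)\le\hat z_C(t)\le Z_C((1+\eta)t). \tag{5}$$
Let $\tau_C$ be the explosion time of $Z_C$. Whp $\tau_C-t=\Theta(1/\|Z_C(t)\|_1)$ for all contenders and all $t<\tau_C$.

Put $h=\sigma^{-1.6}$. We claim that, uniformly in $t$,
$$\Pr(\tau_C\le t+h)\le(1+o(1))\Pr(\tau_C\le t)+n^{-10}. \tag{6}$$
Condition on the jump chain. The first $\sigma$ holding times are $E_m/r_m$, where the $E_m$ are independent unit exponentials and $r_m=\Theta(\sigma^2)$. Outside probability $n^{-10}$, we have $|\sum E_m-\sigma|\le\sigma^{0.52}$.

On this event, multiply all the $E_m$ by $1-\lambda$, with $\lambda=\sigma^{-0.55}$. This reduces $\tau_C$ by at least $c\lambda/\sigma\ge h$. It changes the measure by the factor $(1-\lambda)^\sigma e^{\lambda\sum E_m}=1+o(1)$. This proves (6).

Apply (6) with $t=\min_{D\ne C}\tau_D$ and sum over $C$. The probabilities on the right sum to 1. So whp the two smallest explosion times differ by at least $h$.

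By (5), every $\tau_C$ exceeds $(1-\eta)t_*$. The cluster that reaches $\sigma^3$ has $\tau_C\le(1+\eta)t_*+O(\sigma^{-3})$. Since $\eta t_*=o(h)$, it has the smallest explosion time. Every other contender has $\tau_C\ge(1+\eta)t_*+h/2$, and so has size $O(\sigma^{1.6})$ at time $t_*$. The winning cluster is the nucleus.

### Step 3. Growth of the nucleus

Consider sizes $\sigma^3\le s\le2NS^{10}$. Call $s$ *resonant* if $\rho s$ is within $S^{11}(d^{-1/2}+\rho)$ of a positive integer. Since $N\le n^{-c}d$, there are at most $\sqrt N$ resonant sizes.

At other sizes, joining the nucleus requires at least $\lfloor\rho s\rfloor+2$ edges to it. For a regular vertex of a free block that obeys the giant rule, this many edges suffice unless it has two edges to another small cluster. The latter event has conditional probability $O(\varepsilon)$. Put
$$f_i=\mathbf 1_{i\in J}\Pr\bigl(\operatorname{Poi}(\rho\mu_i(z))\ge\lfloor\rho s\rfloor+2\bigr),\qquad \pi_i=f_i\Big/\sum_l f_l .$$
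By Lemma 4, the Poisson approximation has error at most $n^{-c}\min(1,\rho s)^2$.

We have $\sum f_l\ge c\min(1,\rho s)^2$. This is immediate for $s\le N$. For larger $s$, induction using (1) shows that all but an $O(\varepsilon)$ fraction of the nucleus lies in free blocks. So some $i\in J$ has $y_i\ge0$, and then $f_i\ge c$. The same lower bound on the joining probability holds at resonant sizes, where one extra edge suffices.

Hence the nucleus reaches size $2NS^{10}$ in time $O(\sigma^{-3})$. Meanwhile all other non-giants stay below $\sigma^2$.

At a nonresonant size, the next arrival lies in $P_i$ with probability $\pi_i+O(\varepsilon)$. By Azuma's inequality, martingale fluctuations and resonant steps together contribute $O(s^{2/3})$ to $z$. The function $\pi$ is Lipschitz in $x$ with constant $O(1+\rho s)$. So whp, for $s\ge\sigma^4$, $x$ is within $O(s^{-1/3})$ of a sequence satisfying
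$$x(s+1)-x(s)=\frac{\pi(s,x(s))-x(s)+O(\varepsilon)}{s+1},\qquad\sum_{i\in J}x_i=1-O(\varepsilon). \tag{7}$$

### Step 4. Every block is captured or rejected

The errors in (7) are too large to rule out lingering at an unstable state. In this step we therefore condition on the whole graph and use only the random order.

**(a) A sampling property.** Let $M=NS^{11}$. Call a set $W$ of $M$ vertices *good for* $Y\subseteq P_i$ if, for all $C\subseteq W$ and all $j$, the number of $v\in Y\setminus W$ with $e(v,C)\ge j$ is within $S^2\sqrt{Mn}$ of its expectation in the random graph. For fixed $W$ and $Y$, Hoeffding's inequality and a union bound give failure probability at most $e^{-MS^4}$.

For each $t\le T$, cut the order after position $t$ into $m=\lfloor(n-T)/M\rfloor$ windows of $M$ vertices. Each edge affects at most two windows. By Finner's inequality, a given $m/S^2$ windows are all bad for $Y$ with probability at most $e^{-nS^2/4}$. A union bound shows that, with probability $1-e^{-n}$, for every $t$ and $Y$ at most a fraction $S^{-2}$ of the windows are bad.

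Given the graph and the past, the windows are exchangeable. So for $O(S)$ sets $Y$ chosen at a stopping time, whp the next window is good for all of them.

**(b) An accurate transition law.** Stop when the nucleus has size $N$. Let $C_0$ be its set of members and $z^0$ its composition. Give each unvisited vertex the *type*
$$\xi(v)=e(v,C_0)-\max\bigl(1,\max_{D\text{ small}}e(v,D)\bigr).$$
By (G2), all but $O(N_1)$ vertices have $|\xi(v)|\le S$. Let $\nu_{i,\xi}$ be the fraction of unvisited vertices that lie in $P_i$ and have type $\xi$. Apply (a) to these classes.

The next window covers the growth of the nucleus up to size $2NS^{10}$. During it, at most $2M$ small communities change. Whp all codegrees are $O(n\rho^2)$. So the maximum in the definition of $\xi$ changes for only a fraction $O(MS^2\rho^2)$ of the vertices.

Let $C_1$ be the set of new arrivals. Exclude the fraction just described, the $O(N_1)$ exceptions from (G2), and the neighbours of the founder. At a nonresonant size, any other vertex of a free block joins the nucleus exactly when $e(v,C_1)+\xi(v)>\rho s$. Define
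$$F_i=\mathbf 1_{i\in J}\sum_{|\xi|\le S}\nu_{i,\xi}\Pr\bigl(\operatorname{Poi}(\rho\mu_i(z-z^0))+\xi>\rho s\bigr).$$
Given $s$, this is a nondecreasing function of $z_i$ alone. Poisson approximation costs $O(\rho^2M)$.

So the next arrival lies in $P_i$ with probability $F_i/\sum_lF_l+O(e_s)$. Here $e_s=1$ at resonant sizes, and $e_s=n^{o(1)}(d^{-1/2}+\rho)$ otherwise. Since $\alpha>1/2$,
$$\sum_se_s=O(\sqrt N). \tag{8}$$

**(c) Escape.** Let $NS^{10}\le s\le2NS^{10}$ and $w=NS^5$. For $i\in J$, the central limit theorem gives
$$kF_i=\Phi\bigl(\beta y_i\sqrt{\rho/s}\bigr)+o(1),$$
where $\Phi$ is now the normal distribution function. Some free block has $y_i\ge0$ and some block has $y_i\le0$. Hence
$$\tfrac12-o(1)\le k\sum_lF_l\le k-\tfrac12+o(1).$$

For a large constant $K$, the coordinate $y_i$ therefore has drift at least $c$ away from zero whenever $|y_i|\ge Kw/2$, up to the errors in (8). Call $i$ *decided* once $|y_i|>Kw$. Captured blocks are decided from the start. Whp a decided coordinate moves away from zero linearly. After $O(\ell w)$ more arrivals, its $F_i$ equals either $0$ or $\sum_\xi\nu_{i,\xi}$, up to $n^{-10}$.

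Suppose the undecided set $U$ is nonempty and all decided coordinates have settled in this way. Let $F_*$ be the sum of their settled values. We show that whp another block is decided within $\ell^2w$ arrivals.

If $F_*=0$ and $U\ne[k]$, then $\sum_{i\in U}y_i$ has drift at least $c$, and we are done. So assume that $F_*\ge c$ or $U=[k]$.

Take two conditionally independent continuations $z,\tilde z$, indexed by size. Stop when either of them decides a block or ceases to satisfy the preceding estimates. Put
$$X=\sum_{i\in U}|z_i-\tilde z_i|.$$
Let $u$ be the sum of $F_i$ over those $i\in U$ with $z_i\ge\tilde z_i$, and $v$ the sum over the rest of $U$. Define $\tilde u,\tilde v$ using the same index sets. Put $g(u,v)=(u-v)/(F_*+u+v)$. The drift of $X$ is at least $g(u,v)-g(\tilde u,\tilde v)-O(e_s)$.

By the local limit theorem, $F_i$ has slope at least $c/w$ on $|y_i|\le Kw$. So $(u-\tilde u)+(\tilde v-v)\ge cX/w$. Also,
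$$\partial_ug=\frac{F_*+2v}{(F_*+u+v)^2}\ge c,\qquad-\partial_vg=\frac{F_*+2u}{(F_*+u+v)^2}\ge c .$$
If $U=[k]$ and $X>0$, these bounds hold because both index sets are nonempty. So the drift of $X$ is at least $cX/w-O(e_s)$.

The increment of $X$ has second moment at least $c-O(e_s)$. If $F_*\ge c$, one copy can step inside $U$ and the other outside it. If $U=[k]$, the copies can step in distinct blocks $i,j$ with $z_i\ge\tilde z_i$ and $z_j\le\tilde z_j$.

Now let $V=\log(K'w+X^2)$, with $K'$ a large constant. By Taylor's formula, $V$ has drift at least $c/w-O(e_s/\sqrt w)$. The second-order term gives this when $X^2\le K'w/2$, and the first-order term gives it otherwise.

Since $0\le V=O(\ell)$, (8) shows that the joint stopping time has expectation $O(\ell w)$. So both copies survive $\ell^2w$ arrivals with probability $O(1/\ell)$. By independence, one copy survives with probability $O(\ell^{-1/2})$.

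**(d) The new giant.** Repeating (c) at most $k$ times decides every block within $o(NS^{10})$ arrivals. At size $2NS^{10}$ we therefore have $|y_i|\ge cs$ for all $i$. Let $I=\{i:y_i>0\}\subseteq J$. Since $\sum y_i=0$, we have $\emptyset\ne I\ne[k]$.

By (G2), all but $O(N_1)$ vertices now join the nucleus exactly when their block is in $I$. This preserves the signs and margins of the $y_i/s$, and drives $x$ to the uniform distribution on $I$. The nucleus becomes a giant for $I$ in further time $O(S^{12}/N)$. During this time the other non-giants stay below $\sigma^2$.

### Step 5. Weak contrast

Let $a<3b$, so that $b>\beta/2$. Suppose $2\le|J|<k$. Write $\mu_l=b+\beta x_l$. On the simplex over $J$, for distinct $i,j$,
$$\beta(\mu_i+\mu_j)<\sum_{l\in J}\mu_l^2. \tag{9}$$
Indeed, for $l\in\{i,j\}$ we have $\mu_l^2-\beta\mu_l>\beta^2(x_l^2-\frac14)\ge\beta^2(x_l-\frac12)$. For other $l$ we have $\mu_l^2\ge4b\beta x_l\ge\beta^2x_l$. Adding these inequalities gives (9).

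Suppose $\rho s\le\delta$, a small constant, and $x_i\ge x_j$. Then
$$f_i-f_j\le\tfrac12(\rho s)^2(\mu_i^2-\mu_j^2),\qquad\sum f_l\ge\tfrac12(1-O(\delta))(\rho s)^2\sum_{l\in J}\mu_l^2 .$$
By (9) and compactness, $\pi_i-\pi_j\le(1-c)(x_i-x_j)$. So by (7), all differences $x_i-x_j$ within $J$ are $o(1)$ at size $\delta N$.

On $\delta\le\rho s\le K$, for any constant $K$, we have $|\pi_i-\pi_j|=O(|x_i-x_j|)$. By Gronwall's inequality the differences remain $o(1)$.

Finally, let $\rho s\ge K$, and suppose every $x_i$ with $i\in J$ is within $1/(2k^2)$ of $1/|J|$. Since $|J|<k$, we have $\mu_i\ge1+\beta/(2k^2)$. For large $K$, every $f_i$ with $i\in J$ is then close to 1, and $\pi_i$ is within $1/(4k^2)$ of $1/|J|$. So (7) keeps $x$ in this region, and $I=J$.

### Step 6. Strong contrast

Let $b/\beta$ be sufficiently small in terms of $k$. In particular,
$$\sum_{l\in J}\mu_l^2\le1.1\,\beta\max_{l\in J}\mu_l. \tag{10}$$
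Put $\varepsilon'=\ell^{-0.8}$. Call $i\in J$ *leading* if $x_i\ge\max_{l\in J}x_l-\varepsilon'$.

**Claim.** *Whp no two blocks $i,j$ are both leading at all sizes in $[\sigma^4,S]$.*

*Proof.* This range contains a growing number of disjoint rounds of the form $[u,u^3]$. It suffices to show that the tie survives each round with conditional probability at most $1-c$.

Freeze $\chi$ at the start of a round, and set $\chi_l=0$ outside $J$. By (3) and (4), the next arrival has law
$$\pi^\chi_l=\chi_l\mu_l^2\Big/\sum_m\chi_m\mu_m^2$$
up to an error $O(u^{-0.9})$. This fails during the round with probability $O(u^{-0.1})$, which sums to $o(1)$ over the rounds.

Take two independent continuations, stopped when either loses the tie or this approximation. Let $\Delta=z-\tilde z$ and $\Gamma=\Delta_i-\Delta_j$. Then
$$\Delta(s+1)=(\mathrm{Id}+A_s/s)\Delta(s)+O(u^{-0.9})+\zeta_s .$$
Here $\zeta_s$ is a bounded martingale difference, and $A_s$ is the Jacobian of $\pi^\chi$ averaged over the segment from $\tilde x$ to $x$.

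At each point of this segment, the Jacobian acts by
$$(A\Delta)_l=g_l\Delta_l-\pi^\chi_l\sum_mg_m\Delta_m,\qquad g_l=\frac{2\beta\chi_l\mu_l}{\sum_m\chi_m\mu_m^2}.$$
The tie gives $g_i,g_j=\max_lg_l-O(\varepsilon')$ and $\pi_i^\chi-\pi_j^\chi=O(\varepsilon')$. Let $g$ be the average of $g_i$ over the segment. By (10), $g\ge3/2$. We obtain
$$(A_s\Delta)_i-(A_s\Delta)_j=g\Gamma+O(\varepsilon'\|\Delta\|_1),$$
$$\|(\mathrm{Id}+A_s/s)\Delta\|_1\le\Bigl(1+\frac{g+O(\varepsilon')}s\Bigr)\|\Delta\|_1 .$$
The second bound holds for all vectors with coordinate sum zero. It suffices to check it on differences of two basis vectors, where it follows from the formula for $A$.

Let $\Pi_s$ be the product of the factors $1+g/r$ over $u\le r<s$. Then $\Pi_s\ge c(s/u)^{3/2}$.

On a dyadic interval $[s,2s]$, subtract from $\Delta$ the noise accumulated since size $s$, and apply the norm bound. This shows that $\|\Delta\|_1/\Pi$ grows by at most a factor $1+O(\varepsilon')$ plus an additive term. By Doob's inequality, that term has expectation $O((\sqrt s+su^{-0.9})(u/s)^{3/2})$. Since $\varepsilon'\log S=o(1)$, summing over the intervals gives
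$$\mathbb E\sup_s\|\Delta(s)\|_1/\Pi_s=O(\sqrt u).$$

Consequently $\Gamma(s)/\Pi_s$ differs from the martingale
$$H_s=\sum_{u\le r<s}(\zeta_{r,i}-\zeta_{r,j})/\Pi_{r+1}$$
by an error whose supremum has expectation $o(\sqrt u)$. After the stopping time, extend $H$ using independent signs and $g=3/2$.

The numerators are bounded and have conditional variance at least $c$. Thus $\mathbb EH_{u^3}^2\ge cu$ and $\mathbb EH_{u^3}^4=O(u^2)$. By the Paley–Zygmund inequality, $|H_{u^3}|\ge c\sqrt u$ with probability at least $c$.

If both copies survive the round, then $|\Gamma(u^3)|/\Pi_{u^3}=O(1)$. So both survive with probability at most $1-c$, and one survives with probability at most $\sqrt{1-c}$. ∎

For $s\le S^3$ we have $\pi_l=\mu_l^2/\sum_{m\in J}\mu_m^2+O(\varepsilon)$ for $l\in J$. Let $i$ maximise $x_i$ over $J$, and put $\gamma=x_i-x_l$. If $\varepsilon'/4\le\gamma\le1/(3k)$, then $\mu_l\ge\mu_i/2$. By (10), the drift of $\gamma$ in (7), multiplied by $s+1$, is at least
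$$\gamma\Bigl(\frac{\beta(\mu_i+\mu_l)}{\sum_{m\in J}\mu_m^2}-1\Bigr)-O(\varepsilon)\ge\gamma/4 .$$
By the claim, from size $S^2$ to $S^3$ a single block $i$ therefore leads all others by at least $1/(4k)$.

The corresponding drift of $x_i$ is
$$\frac{x_i^2}{\sum x_m^2}-x_i+O_k(b/\beta)+O(\varepsilon)\ \ge\ \frac{1-x_i}{4k}-O_k(b/\beta)-O(\varepsilon).$$
So at size $S^3$ we have $x_i\ge1-\eta$, where now $\eta=1/(30k^3)$.

This inequality persists. While it holds, $\mu_i\ge1$ and $\mu_l\le\nu:=2k\eta$ for $l\ne i$. For every $\lambda>0$ and $m\ge\lfloor\lambda\rfloor+2$,
$$\frac{\Pr(\operatorname{Poi}(\nu\lambda)=m)}{\Pr(\operatorname{Poi}(\lambda)=m)}\le\nu^me^{m-1}\le e\nu^2 .$$
Hence $1-\pi_i\le ke\nu^2<\eta/2$ at every size, and (7) keeps $x_i\ge1-\eta$. Therefore $I=\{i\}$. This proves Proposition 5. ∎

## 6. Proof of Theorem 2

Since $\sigma_j^2<\sigma_{j+1}$, Proposition 5 can be iterated. After at most $k$ stages and fewer than $T$ visits, every block is captured. No giant captures all blocks, so there are at least two giants. There are exactly two if $a<3b$, and exactly $k$ if $a\ge K_kb$.

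In the rest of the first sweep, non-giants receive only vertices that violate the giant rule. While there have been at most $N\ell^4$ violations, (G2) shows that non-giants offer gain at most $S+O(\ell^4)$ to all but $O(N_1)$ vertices. So the rule continues to hold for all but $O(N_1)$ vertices. By Lemma 3, whp there are at most $N\ell^4$ violations in the whole sweep.

After this sweep, every vertex outside its own giant is either a violator or one of the first $T$ vertices visited. The order is independent of the graph, so whp every vertex has $O(\rho T+N\ell^4)=o(d)$ such neighbours.

In the second sweep, the giant for $I$ therefore offers a vertex $v$ the gain
$$\frac{\beta d}k\Bigl(\mathbf 1_{[v]\in I}-\frac{|I|}k\Bigr)+o(d),$$
and every other community offers at most $o(d)$. Each vertex goes to its own giant, so the set of misplaced vertices only shrinks. After this sweep the communities are exactly the corresponding unions of blocks, and no vertex moves again.

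At the next level, merging two of these communities $C,D$ has gain
$$e(C,D)-\frac{\operatorname{vol}C\operatorname{vol}D}{2|E|}=(b-1+o(1))\rho|C||D|<0 .$$
So the algorithm stops. ∎
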